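\documentclass{amsart}

\usepackage{enumerate,amsmath,amsxtra,amssymb}
\usepackage[margin=1.5in]{geometry}

\newtheorem*{Lem}{Lemma}
\newtheorem*{Prop}{Proposition}
\newtheorem*{Thm}{Theorem}
\newtheorem*{Crit}{Orbit criterion}

\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}

\numberwithin{equation}{subsection}

\newcommand{\sg}{\varepsilon_\theta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\hform}{(\mspace{7mu},\mspace{6mu})}
\newcommand{\sform}{[\mspace{7mu},\mspace{6mu}]}

\title{Signs, transposition and derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a non-Archimedean local field. Each irreducible smooth
representation of ${\rm GL}_n(F)$ carries a bilinear form for which the adjoint
of a group element is its transpose. Roche and Spallone proved that this form is
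always symmetric. We give a short proof of their theorem that avoids Casselman's
pairing, the Langlands classification and the theory of newforms. A computation
in linear algebra shows that the sign of the form is unchanged on passing to an
irreducible quotient of a Bernstein--Zelevinsky derivative, and the theorem
follows by induction on $n$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a non-Archimedean local field, of any characteristic. Put
$G_n={\rm GL}_n(F)$ and let $\theta$ be the involution
$g\mapsto (g^\top)^{-1}$ of $G_n$. Gelfand and Kazhdan \cite{GK} showed that
$\pi^\theta\simeq\pi\spcheck$ for every irreducible smooth complex
representation $(\pi,V)$ of $G_n$. In other words, $V$ has a non-degenerate
bilinear form with
\[
   (\pi(g)v,w)=(v,\pi(g^\top)w),\qquad g\in G_n,\ v,w\in V.
\]
By Schur's Lemma the form is determined up to a scalar, and hence is symmetric
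or skew-symmetric. The twisted sign $\sg(\pi)$ is $1$ in the first case and $-1$
in the second.

Vinroot \cite{Vin} showed that $\sg(\pi)=1$ for a large class of
representations, and Roche and Spallone \cite{RS} proved it for all $\pi$. They
reduce to tempered $\pi$ by means of Casselman's pairing, the Langlands
classification and a multiplicity one property of the Langlands datum in a
Jacquet module. They then use the genericity of tempered representations and
finish in two ways. One rests on the theory of newforms \cite{JPSS}. The other
induces to an odd orthogonal group and applies a theorem of Prasad \cite{P}.

Our route is a descent in the rank that applies to all representations alike.

\begin{Prop}
Let $\pi$ be an irreducible smooth representation of $G_n$ and let
$1\le k\le n$. If $\sigma$ is an irreducible quotient of the $k$-th derivative
of $\pi$, then $\sg(\pi)=\sg(\sigma)$.
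\end{Prop}

\noindent
The statement is spelled out in \S\ref{descent}, and no theory of derivatives
is needed beyond the definition. A pair $(k,\sigma)$ of this kind always exists.
Since $\sigma$ is a representation of $G_{n-k}$, induction on $n$ gives the
theorem of Roche and Spallone.

\begin{Thm}
We have $\sg(\pi)=1$ for every irreducible smooth representation $\pi$ of
${\rm GL}_n(F)$.
\end{Thm}

The proof uses only foundational material, all of which is in the survey
\cite{BZ}. Besides generalities on admissible representations and Jacquet
modules, we need the existence of a Whittaker functional on a cuspidal
representation, and the orbit criterion for the vanishing of equivariant
distributions. That criterion is also the tool by which Gelfand and Kazhdan
prove $\pi^\theta\simeq\pi\spcheck$. We use no classification of representations
and no multiplicity one theorem. The substance of the argument lies in two
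lemmas on matrices, in \S\ref{dual} and \S\ref{symm}.

These lemmas show that certain distributions on $G_n$ are fixed by
transposition (Proposition~\ref{invariance}). The method is that of Gelfand and
Kazhdan, and the case $k=n$ is the statement behind their uniqueness theorem for
Whittaker models. The closest later work is that of Aizenbud and Gourevitch
\cite{AG}, who apply the method to the Jacquet functor for $G_k\times G_{n-k}$
with $k\le2$. For $k=1$ our statement on distributions is equivalent to theirs,
a case that they attribute to Bernstein. Like them, we split an operator into
its nilpotent and invertible parts. For general $k$, results of this type
underlie the uniqueness of Rankin--Selberg periods \cite{CS}, which is deduced
from the much harder multiplicity one theorem for $(G_n,G_{n-1})$ \cite{AGRS}.
We argue directly instead. The use of cyclic modules to produce symmetric
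matrices is classical; see \cite{TZ} and the module-theoretic account in
\cite{MRV}.

With one small change the proof also works over a finite field, where the
theorem is due to Gow \cite{Gow} and Macdonald \cite[pp.~289--290]{Mac}. We
explain this in a closing remark.

\section{Preliminaries on signs and distributions}

Throughout, $G=G_n$ and representations are smooth and complex. We take $G_0$ to
be the trivial group; its irreducible representation has sign $1$. Recall that
irreducible representations of $G_n$ are admissible, and that the irreducible
representations of $G_n\times G_m$ are exactly the external tensor products of
irreducible representations of the factors \cite[\S\S2--3]{BZ}.

\subsection{}\label{tensor}
Let $\cS(G)$ be the space of locally constant, compactly supported functions on
$G$. A distribution is a linear functional on $\cS(G)$. For $f\in\cS(G)$ and
$r,s\in G$, put
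\[
    f^{r,s}(g)=f(r^\top g\,s),\qquad f^\top(g)=f(g^\top).
\]
The sign of a representation can be read off from the effect of transposition
on $\cS(G)$, as follows. We write $\iota$ for the map
$v\otimes w\mapsto w\otimes v$.

\begin{Lem}
Let $(\pi,V)$ be an irreducible representation of $G$. There is a surjective
linear map $T:\cS(G)\to V\otimes V$ such that, for all $f\in\cS(G)$ and
$r,s\in G$,
\[
   T(f^{r,s})=(\pi(r)\otimes\pi(s))\,T(f),\qquad
   T(f^\top)=\sg(\pi)\,\iota(T(f)).
\]
\end{Lem}

\begin{proof}
With $\hform$ as in the introduction, set
\[
     I_f(v,w)=\int_G f(g)\,(\pi(g^{-1})v,w)\,dg,\qquad v,w\in V.
\]
Haar measure on $G$ is preserved by left and right translations and by
transposition. Changing variables gives
\[
   I_{f^{r,s}}(v,w)=I_f(\pi(r^\top)v,\pi(s^\top)w),\qquad
   I_{f^\top}(v,w)=\sg(\pi)\,I_f(w,v).
\]
By the first identity, $I_f$ is invariant under an open subgroup of $G\times G$.
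As $V$ is admissible and $\hform$ identifies it with its smooth dual, there is a
unique tensor $T(f)=\sum_i v_i\otimes w_i$ with
$I_f(v,w)=\sum_i(v_i,v)(w_i,w)$ for all $v,w$. The two identities for $I_f$
become the required identities for $T$. Finally, the image of $T$ is a non-zero
$G\times G$-stable subspace of the irreducible representation $V\otimes V$, so
$T$ is onto.
\end{proof}

\subsection{}\label{criterion}
We recall the criterion of Gelfand--Kazhdan and Bernstein--Zelevinsky
\cite[\S6]{BZ}; see also \cite[Theorem~2.5.1]{AG}.

\begin{Crit}
Let $\Gamma$ be the group of $F$-points of a linear algebraic $F$-group that
acts algebraically over $F$ on the variety ${\rm GL}_n$, and let $\chi$ be a
smooth unitary character of $\Gamma$. If $\chi$ is non-trivial on the stabilizer
of every point of $G$, then no non-zero distribution on $G$ transforms under
$\Gamma$ by $\chi$.
\end{Crit}

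\noindent
The general statement compares $\chi$ on each stabilizer with a quotient of
modulus characters. That quotient is positive, so it can agree with a unitary
character only if both are trivial.

\section{Invariance under transposition}

\subsection{}\label{invariance}
Fix $k$ with $1\le k\le n$ and a non-trivial smooth character $\psi$ of $F$. Let
$e_1,\dots,e_n$ be the standard basis of $F^n$. Write $L_i$ for the span of
$e_1,\dots,e_i$ (so $L_0=0$), and put
\[
    L=L_k,\qquad E=\begin{bmatrix}0_k&0\\0&I_{n-k}\end{bmatrix}.
\]
Thus $L=\ker E$. Let $N_k$ be the group of upper unitriangular matrices in
$G_k$, and set
\[
   R=\Bigl\{\begin{bmatrix}u&\ast\\0&m\end{bmatrix}:
           u\in N_k,\ m\in G_{n-k}\Bigr\}.
\]
We write $m(r)$ for the lower right block of $r\in R$. For any $n\times n$
matrix $X$, put $\lambda(X)=\sum_{i=1}^{k-1}X_{i,i+1}$. The linear form
$\lambda$ restricts to a homomorphism from $R$ to $F$. The group
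\[
   H=\{(r,s)\in R\times R: r^\top E\,s=E\}
    =\{(r,s)\in R\times R: m(r)^\top m(s)=1\}
\]
acts on $G$ on the right by $g\mapsto r^\top g\,s$, and has the unitary
character
\[
    \chi(r,s)=\psi(\lambda(r)+\lambda(s)).
\]

\begin{Prop}
Let $D$ be a distribution on $G$ with $D(f^{r,s})=\chi(r,s)D(f)$ for all
$(r,s)\in H$ and $f\in\cS(G)$. Then $D(f^\top)=D(f)$ for all $f\in\cS(G)$.
\end{Prop}

\noindent
The proof is given in \S\ref{conclusion}, after two lemmas.

\subsection{}\label{dual}
The first lemma uses duality of vector spaces to restate the condition that
$\chi$ is trivial on a stabilizer.

\begin{Lem}
Let $g\in G$ and suppose that $\chi$ is trivial on the stabilizer of $g$ in $H$.
Then there are $n\times n$ matrices $a$ and $b$ such that
\begin{equation}\label{ab}
   b^\top g=ga,\qquad b^\top E=Ea,\qquad
   ae_i,\ be_i\in e_{i+1}+L_i\quad(1\le i<k).
\end{equation}
\end{Lem}

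\begin{proof}
Let $\fr$ be the space of matrices $X$ with $Xe_i\in L_{i-1}$ for $1\le i\le k$,
so that $R=G\cap(1+\fr)$. Suppose that $X,Y\in\fr$ satisfy $X^\top g=gY$ and
$X^\top E=EY$. For all but finitely many $t\in F$, the pair
$(1+tX,(1+tY)^{-1})$ is an element of $H$ that fixes $g$, and so
$\psi(t(\lambda(X)-\lambda(Y)))=1$. Hence $\lambda(X)=\lambda(Y)$.

Thus the linear form $\lambda(X)-\lambda(Y)$ on $\fr\times\fr$ factors through
the linear map $(X,Y)\mapsto(X^\top g-gY,\,X^\top E-EY)$. It follows that there
are matrices $\xi,\eta$ with
\[
   \lambda(X)-\lambda(Y)
     =\tr\bigl(\xi(X^\top g-gY)\bigr)+\tr\bigl(\eta(X^\top E-EY)\bigr),
     \qquad X,Y\in\fr.
\]
Put $a=\xi g$ and $b=(g\xi)^\top$, so that $b^\top g=ga$. Setting first $X=0$
and then $Y=0$, we see that both $A=a+\eta E$ and $A=b+\eta^\top E$ satisfy
\[
    \tr(AZ)=\lambda(Z),\qquad Z\in\fr.
\]
Let $Z$ be the matrix unit in position $(i,j)$, for which $\tr(AZ)=A_{ji}$. It
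lies in $\fr$ if $j>k$ or $i<j$. We obtain $EA=0$ and $Ae_i\in e_{i+1}+L_i$ for
$1\le i<k$. Since $E$ kills $L$, the second relation gives the last condition in
\eqref{ab}. The first gives $Ea=-E\eta E$ and $Eb=-E\eta^\top E$, whence
$b^\top E=Ea$.
\end{proof}

\subsection{}\label{symm}
The second lemma rests on two familiar facts about finite-dimensional cyclic
modules.
\begin{enumerate}[(a)]
\item A cyclic $F[x]$-module is isomorphic to its dual. (This is the statement
that a companion matrix is similar to its transpose.)
\item Let $Z$ be a cyclic module over a commutative $F$-algebra and let
$r:Z\to Z^\ast$ be a module map to its dual. Then the form $\langle rv,w\rangle$
on $Z$ is symmetric. Indeed, if $z$ generates $Z$ and $p,q$ lie in the algebra,
then $\langle r(pz),qz\rangle=\langle rz,pqz\rangle$.
\end{enumerate}

\begin{Lem}
Let $g\in G$ and suppose that $a$ and $b$ satisfy \eqref{ab}. Then there is an
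$r\in R$ such that $r^\top g$ and $r^\top E$ are both symmetric.
\end{Lem}

\begin{proof}
Put $\langle v,w\rangle=v^\top gw$ for $v,w\in F^n$, and set $c=g^{-1}E$ and
$d=(g^\top)^{-1}E$. Then
\[
   \langle bv,w\rangle=\langle v,aw\rangle,\qquad
   \langle dv,w\rangle=v^\top Ew=\langle v,cw\rangle.
\]
By \eqref{ab}, $ac=g^{-1}b^\top E=ca$, and taking adjoints gives $bd=db$. We may
therefore make $F^n$ into an $F[x,y]$-module in two ways. In the module $M$ the
variables $x,y$ act by $a,c$, and in $M'$ they act by $b,d$. Our pairing
identifies $M'$ with the dual of $M$. In each module the kernel of $y$ is $L$.
Moreover $L$ is generated over $F[x]$ by $e_1$, because
\begin{equation}\label{flag}
    a^{i-1}e_1,\ b^{i-1}e_1\in e_i+L_{i-1},\qquad 1\le i\le k.
\end{equation}

Write $M=M_0\oplus M_1$, with $y$ nilpotent on $M_0$ and invertible on $M_1$.
The dual decomposition $M'=M_0'\oplus M_1'$ has the same property, and $L$ lies
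in both $M_0$ and $M_0'$. We define an isomorphism $r:M\to M'$ of $F[y]$-modules
one summand at a time.

Decompose $M_1$ into cyclic $F[y]$-modules. Then $M_1'$ is the direct sum of
their duals. On each cyclic summand, let $r$ be an isomorphism onto its dual,
as provided by (a).

The quotient $M_0/yM_0$ is dual to $L\subset M_0'$, so it is cyclic over $F[x]$
by (a). As $y$ is nilpotent on $M_0$, it follows that $M_0$ is cyclic over
$F[x,y]$. The same argument applies to $M_0'$. These two modules are dual to
each other and so have the same annihilator $J$. Hence both are isomorphic to
$\Lambda=F[x,y]/J$. On $M_0$, let $r$ be a $\Lambda$-isomorphism onto $M_0'$. It
preserves the kernel of $y$, so $re_1$ and $e_1$ both generate $L\subset M_0'$.
Since $\Lambda$ is a finite product of local rings, any two generators of a
cyclic $\Lambda$-module differ by a unit. After multiplying $r|M_0$ by a unit,
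we may thus assume that $re_1=e_1$. Then $ra^{i-1}e_1=b^{i-1}e_1$ for all $i$,
and \eqref{flag} gives $re_i\in e_i+L_{i-1}$ for $1\le i\le k$. That is,
$r\in R$.

The summands we have used are mutually orthogonal for the form
$\langle rv,w\rangle=v^\top r^\top gw$, and by (b) the form is symmetric on each
of them. Hence $r^\top g$ is symmetric. Finally, $dr=rc$, and so
\[
   v^\top r^\top Ew=\langle drv,w\rangle=\langle rcv,w\rangle
      =\langle rw,cv\rangle=w^\top r^\top Ev.
\]
Thus $r^\top E$ is symmetric as well.
\end{proof}

\subsection{}\label{conclusion}
We now combine the two lemmas.

\begin{proof}[Proof of Proposition~\ref{invariance}]
The swap $(r,s)\mapsto(s,r)$ preserves $H$ and $\chi$. Form the corresponding
semidirect product $\Gamma=H\rtimes\{1,\tau\}$. Let $\tau$ act on $G$ by
transposition, and extend $\chi$ to $\Gamma$ by setting $\chi(\tau)=-1$. The
distribution $f\mapsto D(f)-D(f^\top)$ transforms under $\Gamma$ by $\chi$. By
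the criterion of \S\ref{criterion}, it is enough to show that $\chi$ is
non-trivial on the stabilizer in $\Gamma$ of each $g\in G$.

We may assume that $\chi$ is trivial on the stabilizer of $g$ in $H$.
Lemmas~\ref{dual} and~\ref{symm} then give an $r\in R$ with
\[
     r^\top E\,r^{-1}=E,\qquad r^\top g\,r^{-1}=g^\top.
\]
Thus $(r,r^{-1})\in H$, and the element $(r,r^{-1})\tau$ of $\Gamma$ fixes $g$.
The value of $\chi$ on this element is $-1$.
\end{proof}

\section{Descent to derivatives}

\subsection{}\label{descent}
We keep the notation of \S\ref{invariance}. Let $(\pi,V)$ and $(\sigma,W)$ be
irreducible representations of $G_n$ and $G_{n-k}$. We say that $\sigma$ is a
quotient of the $k$-th derivative of $\pi$ if there is a non-zero linear map
$\ell:V\to W$ such that
\begin{equation}\label{ell}
    \ell(\pi(r)v)=\psi(\lambda(r))\,\sigma(m(r))\,\ell(v),
    \qquad r\in R,\ v\in V.
\end{equation}
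This agrees with the definition in \cite{BZ2}, except that we omit the
normalizing twist and place $G_{n-k}$ in the opposite corner.

\begin{Prop}
If $\sigma$ is a quotient of the $k$-th derivative of $\pi$, then
$\sg(\pi)=\sg(\sigma)$.
\end{Prop}

\begin{proof}
Let $\sform$ be the form on $W$ that defines $\sg(\sigma)$, and define a linear
functional $\beta$ on $V\otimes V$ by
\[
     \beta(v\otimes w)=[\ell(v),\ell(w)].
\]
Since $\sigma$ is irreducible, $\ell$ is onto and so $\beta\ne0$. Clearly
$\beta\circ\iota=\sg(\sigma)\,\beta$. For $(r,s)\in H$ we have
$m(r)^\top m(s)=1$, and thus \eqref{ell} gives
\[
     \beta\circ(\pi(r)\otimes\pi(s))=\chi(r,s)\,\beta.
\]
Let $T$ be the map of Lemma~\ref{tensor} and put $D=\beta\circ T$. As $T$ is
onto, $D$ is a non-zero distribution. It satisfies
\[
    D(f^{r,s})=\chi(r,s)\,D(f),\qquad
    D(f^\top)=\sg(\pi)\,\sg(\sigma)\,D(f),
\]
for $(r,s)\in H$ and $f\in\cS(G)$. Proposition~\ref{invariance} now forces
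$\sg(\pi)\,\sg(\sigma)=1$.
\end{proof}

\section{Twisted signs for general linear groups}

\subsection{}\label{main}
To run the induction we need one further fact, due to Gelfand and Kazhdan
(\cite{GK}, \cite[\S5]{BZ}). If $\rho$ is an irreducible cuspidal representation
of $G_k$, then its space admits a non-zero linear functional $\omega$ with
$\omega\circ\rho(u)=\psi(\lambda(u))\,\omega$ for all $u\in N_k$.

\begin{Thm}
We have $\sg(\pi)=1$ for every irreducible smooth representation $\pi$ of
${\rm GL}_n(F)$.
\end{Thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $n\ge1$ and write $V$
for the space of $\pi$. For $1\le j\le n$, let $U_j$ be the unipotent radical of
the block upper triangular subgroup of type $(j,n-j)$; in particular $U_n=1$.
Let $k\ge1$ be the least integer for which the space of coinvariants $V_{U_k}$
is non-zero.

By the Iwasawa decomposition, $V_{U_k}$ is a finitely generated representation
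of $G_k\times G_{n-k}$, so it has an irreducible quotient $\rho\otimes\sigma$.
The representation $\rho$ is cuspidal. Otherwise $\rho$ would have a non-zero
Jacquet module of type $(j,k-j)$ for some $j$ with $0<j<k$. Then $V$ would have
a non-zero Jacquet module of type $(j,k-j,n-k)$, and hence $V_{U_j}\ne0$,
contrary to the choice of $k$.

Take $\omega$ as above. The composite
\[
   \ell:V\longrightarrow V_{U_k}\longrightarrow\rho\otimes\sigma
        \xrightarrow{\ \omega\otimes1\ }\sigma
\]
is non-zero and satisfies \eqref{ell}. By Proposition~\ref{descent} and the
inductive hypothesis, $\sg(\pi)=\sg(\sigma)=1$.
\end{proof}

\begin{Rmk}
Suppose instead that $F$ is finite. The facts we have quoted remain true, and
the orbit criterion becomes obvious. The one step that needs attention is the
first paragraph of the proof of Lemma~\ref{dual}, where we discarded finitely
many values of $t$. There $X$ and $Y$ have the same characteristic polynomial,
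say $x^e h(x)$ with $h(0)\ne0$. Choose a polynomial $p$ with
$p\equiv x\pmod{x^n}$ and $p\equiv0\pmod h$. The matrices $p(X)$ and $p(Y)$ are
nilpotent, agree with $X$ and $Y$ on $L$, and satisfy the same two relations.
After replacing $X,Y$ by these matrices, we can use every $t\in F$. The rest of
the proof is unchanged and yields the theorem of Gow and Macdonald.
\end{Rmk}

\end{document}
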